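\documentclass[twocolumn,prd,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\piK}{\pi^- p\to K^-\Theta^+}
\newcommand{\Kpi}{K^+ p\to \pi^+\Theta^+}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\text{Re}}

\begin{document}

\title{Two-meson couplings of $\Theta^+$: limits with arbitrary
interference and a soft-pion relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive upper limits on the $\Theta^+K\pi N$ couplings from the null
searches in $\piK$ and $\Kpi$. The limits are obtained in the tree-level
model with a common hadronic form factor, and they hold for any
interference among the two-meson and nucleon Born terms. For the scalar
and vector couplings we find $|g^s|\le0.21$ and $|g^v|\le0.042$ if
$J^P=1/2^+$, using the Belle limit on the width, and $|g^s|\le0.074$ and
$|g^v|\le0.13$ if $J^P=3/2^-$. These are about 6 to 25 times below the
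limits of Hyodo and Hosaka. The soft-pion theorem fixes the ratio
$g^s/g^v$, with the sign opposite to the one they favored. We also show
that $K^*$ exchange can cancel most of the Born term in both reactions at
once, so that a $1/2^+$ width ten times the J-PARC E19 limit is compatible
with both searches.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The exotic baryon $\Theta^+$~\cite{LEPS} has not been established, and new
searches with meson beams are being proposed~\cite{Xu}. To interpret such a
search, one needs to know which amplitudes can produce the state. The
nucleon Born term is fixed by the width $\Gamma_\Theta$. The two-meson
vertex $\Theta^+K\pi N$ is not, and it also generates a meson-cloud
contribution to the mass~\cite{cloud}.

In Ref.~\cite{HH}, Hyodo and Hosaka estimated the scalar and vector
two-meson couplings, $g^s$ and $g^v$, from $N^*\to\pi\pi N$ decays with
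octet-antidecuplet mixing. After a cut on the self-energy, their ranges are
\begin{equation}
\begin{aligned}
 1/2^+&:& |g^s|&<1.37, & |g^v|&<1.05,\\
 3/2^-&:& |g^s|&<1.51, & 0.25<|g^v|&<0.76 .
\end{aligned}
\label{eq:old}
\end{equation}
The decays leave the relative sign open. They chose it so as to suppress
$\piK$, which enhances $\Kpi$. They did not treat the case of small
couplings, where interference with the Born term matters.

Experiment has since pointed to that case. KEK E559 found no signal in
$\Kpi$, contrary to the parameter sets of Ref.~\cite{HH}, and concluded
that $K^*$ exchange must be weak~\cite{E559}. Hyodo, Hosaka, and Oka then
dropped the two-meson terms, assuming that they do not interfere
destructively with the Born term~\cite{HHO}. The J-PARC E19 limit
$\Gamma_\Theta<0.36$ MeV for $1/2^+$~\cite{E19} and the recent projections
of Ref.~\cite{Xu} both rest on this assumption. Interference between $K^*$
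exchange and the Born term was studied for sample couplings by Oh, Kim, and
Lee~\cite{Oh}. We know of no limit on the two-meson couplings from these
data that holds for all interference patterns.

Here we derive such limits, for complex couplings and with a tensor $K^*$
coupling included. We then determine the relative sign from Adler's
soft-pion theorem~\cite{Adler}. Chiral SU(3) Lagrangians for the
antidecuplet were considered in Refs.~\cite{cloud,Ko}. Our relation needs
only the two-flavor symmetry and holds at any kaon mass.

The data are collected in Sec.~\ref{sec:exp} and the amplitudes in
Sec.~\ref{sec:amp}. Section~\ref{sec:limits} derives the limits, and
Sec.~\ref{sec:soft} adds the soft-pion relation. Consequences for the
reactions and for the mixing scheme follow in Sec.~\ref{sec:reaction}.
Section~\ref{sec:summary} gathers the results and states their scope.

\section{Experimental information}\label{sec:exp}

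Let $\bar\sigma$ be the laboratory differential cross section averaged over
the angular range of an experiment. We use the 90\% C.L. limits
\begin{equation}
\begin{aligned}
 \piK&:& \bar\sigma&\le0.28\ \mu\text{b/sr}
 &&(2^\circ\text{--}15^\circ),\\
 \Kpi&:& \bar\sigma&\le3.5\ \mu\text{b/sr}
 &&(2^\circ\text{--}22^\circ).
\end{aligned}
\label{eq:data}
\end{equation}
The first holds at beam momenta of 1.92 and 2.01 GeV~\cite{E19}, and the
second at 1.2 GeV~\cite{E559}. Where stated, we add the Belle limit from
$K^+n$ formation at a mass of 1539 MeV~\cite{Belle},
\begin{equation}
 \Gamma_\Theta\le0.64\ \text{MeV},
\label{eq:Belle}
\end{equation}
which does not involve the two-meson vertex.

We take an isosinglet $\Theta^+$. In GeV, our inputs are $M_\Theta=1.540$,
$M=0.938$ for the nucleon, $m_\pi=0.140$, $m_K=0.494$, $m_*=0.896$ for the
$K^*$, and $f=0.093$. We set $g_A=1.25$ and $M_\pm=M_\Theta\pm M$.

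In the center-of-mass frame, let $W=\sqrt s$ and $z=\cos\theta$. The
incoming meson has energy $\omega$ and momentum $k$, and the proton has
energy $E$. Primes denote the final state. The laboratory angle obeys
\begin{equation}
 \tan\theta_{\rm lab}=\frac{Mk'\sin\theta}{Ek'z+k\omega'} .
\end{equation}
Each acceptance therefore maps to an interval $[z_1,z_2]$. For E19 this is
the branch of fast kaons, which is the one detected. With $\av{\cdots}$ the
uniform average over this interval and $\bar uu=1$,
\begin{equation}
 \bar\sigma=j\,\frac{MM_\Theta}{16\pi^2s}\,\frac{k'}{k}\,
 \av{\overline{|T|^2}},\qquad
 j=\frac{z_2-z_1}{\Delta\cos\theta_{\rm lab}} .
\label{eq:sigma}
\end{equation}
The overline denotes the sum over final spins and the average over initial
spins. Table~\ref{tbl:kin} lists the kinematics.

\begin{table}[tbp]
\caption{Kinematics in GeV units. The momentum transfer is $t=t_0+t_1z$.
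$F_0$ and $R$ are defined in Eqs.~\eqref{eq:F} and \eqref{eq:R}.}
\label{tbl:kin}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\pi^-$, 1.92 & $\pi^-$, 2.01 & $K^+$, 1.2\\
\hline
$W$   & 2.1239 & 2.1632 & 1.8864\\
$k$   & 0.8480 & 0.8716 & 0.5967\\
$k'$  & 0.2660 & 0.3223 & 0.2875\\
$t_0$ & $-0.7008$ & $-0.7777$ & $-0.2318$\\
$t_1$ & 0.4512 & 0.5618 & 0.3431\\
$z_1$ & 0.6616 & 0.7018 & 0.7601\\
$z_2$ & 0.9936 & 0.9943 & 0.9978\\
$j$   & 9.919 & 8.740 & 3.293\\
$F_0$ & 0.2580 & 0.2476 & 0.4125\\
$R$ ($1/2^+$) & 0.0914 & 0.0946 & 0.2603\\
$R$ ($3/2^-$) & --- & 0.02247 & 0.06094\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Effective production amplitudes}\label{sec:amp}

We count both meson four-momenta as incoming, $p'=p+k_\pi+k_K$, so that one
expression describes both reactions. For $\piK$ we have
$(k_\pi,k_K)=(k,-k')$, and for $\Kpi$ we have $(k_\pi,k_K)=(-k',k)$. Upper
and lower signs below refer to these two cases. The $K^*$ propagator enters
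through $D(t)=m_*^2/(m_*^2-t)$.

Reference~\cite{HH} multiplies the whole amplitude by
\begin{equation}
 F_0=\frac{\Lambda^2}{\Lambda^2+|\bm k|^2},\qquad \Lambda=0.5\ \text{GeV}.
\label{eq:F}
\end{equation}
For our limits, the overall factor may be any complex function $F(s,z)$,
different in the two reactions, provided that $|F|\ge F_0$ within the
acceptance.

\subsection{Born terms}

We use the pseudovector vertices of Refs.~\cite{HH,HHO}. The exchanged
neutron has momentum $r=p+k_\pi$. The Dirac equation gives
$\slashed k_\pi u=(\slashed r-M)u$, and hence
\begin{equation}
 \gamma_5\frac{\slashed r+M}{r^2-M^2}\slashed k_\pi\gamma_5u=Xu,
 \qquad X=1-\frac{2M\slashed k_\pi}{r^2-M^2}.
\end{equation}
Up to a phase, the Born amplitudes for $1/2^+$ and $3/2^-$ are then
\begin{equation}
 \frac{\sqrt2g_A}{2f}\frac{g_1w}{M_+}\,\bar u'\slashed k_KXu,
 \qquad
 \frac{\sqrt2g_A}{2f}\frac{\sqrt3g_1w}{q}\,\bar u'^\mu k_{K\mu}Xu .
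\label{eq:Born}
\end{equation}
Here $q=0.2712$ GeV is the $KN$ decay momentum, and
\begin{equation}
 |w|^2=\frac{\Gamma_\Theta}{1\ \text{MeV}},\qquad
 g_1^2=\frac{2\pi M_\Theta\times1\ \text{MeV}}{q\,(\sqrt{M^2+q^2}-M)} ,
\end{equation}
so that $g_1=0.9635$. We keep the phase of $w$ arbitrary.
Equation~\eqref{eq:Belle} reads $|w|\le0.8$.

\subsection{Amplitude for $J^P=1/2^+$}

The full amplitude is
\begin{align}
 T=F\frac{\sqrt6}{2f}\,\bar u'\Big[&g^s
 +\frac{D}{2f}(g^v+g^t)(\slashed k_\pi-\slashed k_K)\nonumber\\
 &-g^t\frac{D}{2f}\frac{(p+p')\cdot(k_\pi-k_K)}{M_+}\nonumber\\
 &-g^\chi\frac{k_\pi\cdot k_K}{2f^2}+w\beta_1\slashed k_KX\Big]u ,
\label{eq:T1}
\end{align}
with $\beta_1=g_Ag_1/(\sqrt3M_+)=0.2806$ GeV$^{-1}$. The constants $g^s$
and $g^v$ have the normalization and relative sign of Ref.~\cite{HH}. We
have added two terms. The one with $g^t$ is the tensor $K^*N\Theta$
coupling~\cite{Azimov,Ledwig}, rewritten with the Gordon identity. The one
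with $g^\chi$ is the two-derivative scalar coupling of Ref.~\cite{cloud}.
We set $g^\chi=0$ except in Sec.~\ref{sec:general}.

Between the spinors,
$\slashed k_KX=M_+-b\,\slashed k_\pi$, where
$b=1+2MM_+/(r^2-M^2)$. Also
$2\slashed k_\pi=M_-\pm(\slashed k+\slashed k')$. The bracket in
Eq.~\eqref{eq:T1} thus becomes $A+B(\slashed k+\slashed k')$, with
\begin{align}
 A={}&g^s\mp g^t\frac{D\,(s-u)}{2fM_+}
 +g^\chi\frac{m_\pi^2+m_K^2-t}{4f^2}\nonumber\\
 &+w\beta_1\big(M_+-\tfrac12bM_-\big),\\
 B={}&\pm\Big[(g^v+g^t)\frac{D}{2f}-\tfrac12w\beta_1b\Big].
\end{align}
Reduction to Pauli spinors gives
$N[f_1+f_2(\bm\sigma\cdot\hat{\bm k}')(\bm\sigma\cdot\hat{\bm k})]$, where
\begin{equation}
\begin{aligned}
 f_1&=A+(2W-M_+)B,\\
 f_2&=\frac{kk'\,[(2W+M_+)B-A]}{(E+M)(E'+M_\Theta)},
\end{aligned}
\end{equation}
and $N^2=(E+M)(E'+M_\Theta)/(4MM_\Theta)$. Therefore
\begin{equation}
\begin{gathered}
 \overline{|T|^2}=|F|^2C^2\big(|\mathcal G|^2+|\mathcal H|^2\big),\\
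 C=\frac{\sqrt6N}{2f},\quad \mathcal G=f_1+zf_2,\quad
 \mathcal H=f_2\sin\theta .
\end{gathered}
\label{eq:sq1}
\end{equation}

We can compare with published numbers at $F=F_0$. The couplings
$g^s=1.59$ and $g^v=-0.27$ give $\sigma(\Kpi)=1.96$ mb, against the
nonrelativistic 1.93 mb of Ref.~\cite{HH}. The Born term with $|w|=1$ gives
total cross sections of 0.50 $\mu$b ($\pi^-$, 1.92 GeV) and 9.1 $\mu$b
($K^+$), against 0.51 and 9.6 $\mu$b in Ref.~\cite{HHO}. At 2.01 GeV it
gives $\bar\sigma=0.90\ \mu$b/sr, against 0.901 $\mu$b/sr in
Ref.~\cite{Xu}.

\subsection{Amplitude for $J^P=3/2^-$}

The Lagrangians of Ref.~\cite{HH} give
\begin{align}
 T=F\frac{\sqrt6}{4f^2}\,\bar u'^\mu\big[&g^s(k_\pi+k_K)_\mu
 -g^vD\,(k_\pi-k_K)_\mu\nonumber\\
 &+w\beta_3k_{K\mu}X\big]u ,
\label{eq:T3}
\end{align}
with $\beta_3=2fg_Ag_1/q=0.8258$.

We evaluate this without a nonrelativistic expansion in the $\Theta^+$ rest
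frame, marked by a tilde. Axis 3 points along the outgoing meson and axis 2
is normal to the reaction plane. Then
\begin{equation}
 \tilde k'=\frac{Wk'}{M_\Theta},\quad
 \tilde k_1=k\sin\theta,\quad
 \tilde k_3=\frac{E'kz+k'\omega}{M_\Theta},
\end{equation}
and the proton energy is $\tilde E=(M_\Theta^2+M^2-t)/(2M_\Theta)$. Only
the upper components of $u$ and $Xu$ contribute. Apart from their common
factor $[(\tilde E+M)/2M]^{1/2}$, $X$ acts as $d+ie\sigma_2$, with
\begin{equation}
\begin{aligned}
 d&=1-\frac{2M\,(p\cdot k_\pi+M\tilde k_\pi^0)}{(r^2-M^2)(\tilde E+M)},\\
 e&=-\frac{2M\,\tilde k_1\tilde k'}{|r^2-M^2|\,(\tilde E+M)} .
\end{aligned}
\end{equation}
The bracket in Eq.~\eqref{eq:T3} reduces to $\bm U+i\sigma_2\bm V$, where
\begin{equation}
\begin{aligned}
 \bm U&=g^s(\tilde{\bm k}-\tilde{\bm k}')
 \mp g^vD\,(\tilde{\bm k}+\tilde{\bm k}')+w\beta_3d\,\tilde{\bm k}_K,\\
 \bm V&=w\beta_3e\,\tilde{\bm k}_K .
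\end{aligned}
\label{eq:UV}
\end{equation}
With the spin-3/2 projector $\delta_{ij}-\sigma_i\sigma_j/3$, the spin
average of its square is
$\frac23[|\bm U|^2+|\bm V|^2+\re(U_3^*V_1-U_1^*V_3)]$. Completing the
squares turns this into
$\frac23[|\mathcal G|^2+|\mathcal H|^2+\frac34|\bm V|^2]$, with
\begin{equation}
 \mathcal G=U_3+\tfrac12V_1,\qquad \mathcal H=U_1-\tfrac12V_3 .
\end{equation}
Since $\tilde E$ decreases with $z$, we have throughout the acceptance
\begin{equation}
\begin{gathered}
 \overline{|T|^2}\ge|F|^2C^2\big(|\mathcal G|^2+|\mathcal H|^2\big),\\
 C^2=\frac{4}{(4f^2)^2}\,\frac{\tilde E(z_2)+M}{2M}.
\end{gathered}
\label{eq:sq3}
\end{equation}

For $|w|=1$ and $F=F_0$, our $3/2^-$ Born cross sections are about
12 $\mu$b ($\pi^-$, 1.92 GeV) and 70 $\mu$b ($K^+$). Table~I of
Ref.~\cite{HHO} lists 5.5 and 8572 $\mu$b, and we have not traced the
difference. Our normalization passes a direct test. As $k_\pi\to0$ in
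$\Kpi$, $|\tilde{\bm k}_K|\to q$, and the squared amplitudes
\eqref{eq:Born} approach the ratio $1:2$. This is the ratio of spin
multiplicities, as required for formation at equal width.

\section{Limits on the coupling constants}\label{sec:limits}

For each experiment, define
\begin{equation}
 G=\av{\mathcal G},\qquad
 H=\frac{\av{\mathcal H\sin\theta}}{\av{\sin^2\theta}^{1/2}} .
\label{eq:GH}
\end{equation}
The Cauchy--Schwarz inequality gives $|G|^2\le\av{|\mathcal G|^2}$ and
$|H|^2\le\av{|\mathcal H|^2}$. Combining this with Eqs.~\eqref{eq:sigma},
\eqref{eq:sq1}, and \eqref{eq:sq3}, we obtain
\begin{equation}
 |G|^2+|H|^2\le R^2\equiv
 \frac{16\pi^2s\,k\,\bar\sigma_{\max}}{jMM_\Theta k'F_0^2C^2},
\label{eq:R}
\end{equation}
where $\bar\sigma_{\max}$ is the limit in Eq.~\eqref{eq:data}.

$G$ and $H$ are linear in the couplings. Their coefficients are listed in
Table~\ref{tbl:coef}. They involve only averages of slowly varying rational
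functions of $z$, and can be checked by hand with the three-point Simpson
rule. We use the subscript $\pi$ for the 2.01 GeV run of E19 and $K$ for
E559. The 1.92 GeV run is needed only in Sec.~\ref{sec:reaction}.

\begin{table*}[tbp]
\caption{Coefficients of the couplings in $G$ and $H$,
Eq.~\eqref{eq:GH}. They are dimensionless for $1/2^+$ and in GeV for
$3/2^-$. Blank entries are not used.}
\label{tbl:coef}
\begin{ruledtabular}
\begin{tabular}{llrrrrr}
$J^P$ & & $g^s$ & $g^v$ & $g^t$ & $g^\chi$ & $w$\\
\hline
$1/2^+$
& $G_\pi$ & 0.9655 & 8.162 & $-0.2970$ & 15.77 & $-0.1598$\\
& $H_\pi$ & $-0.0213$ & 0.5542 & 0.7356 & $-0.3627$ & $-0.05596$\\
& $G_K$ & 0.9763 & $-8.506$ & 0.0213 & 5.472 & 0.2371\\
& $H_K$ & $-0.0127$ & $-0.4603$ & $-0.5690$ & $-0.0759$ & $-0.05462$\\
& $G$ (1.92 GeV) & 0.9727 & 7.474 & & & $-0.1360$\\
& $H$ (1.92 GeV) & $-0.0183$ & 0.4603 & & & $-0.04846$\\
\hline
$3/2^-$
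& $G_\pi$ & 0.4872 & $-1.0168$ & & & $-0.11955$\\
& $H_\pi$ & 0.4560 & $-0.3247$ & & & $-0.00907$\\
& $G_K$ & 0.3260 & 1.1310 & & & 0.08633\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Inverting the linear relations expresses a coupling as
$g=a_1G_\pi+a_2H_\pi+a_3G_K+a_4H_K+a_5w$ with real $a_i$.
Equation~\eqref{eq:R} then implies
\begin{equation}
 |g|\le R_\pi\sqrt{a_1^2+a_2^2}+R_K\sqrt{a_3^2+a_4^2}+|a_5w| .
\label{eq:master}
\end{equation}
No phase has been assumed, so this holds for complex couplings and any
interference.

\subsection{Limits for the $J^P=1/2^+$ case}

The first three rows of Table~\ref{tbl:coef}, with $g^\chi=0$, give
\begin{equation}
\begin{aligned}
 g^s&=0.5213G_\pi+0.1956H_\pi+0.5130G_K-0.0274w,\\
 g^v&=0.0598G_\pi+0.0258H_\pi-0.0585G_K+0.0249w,\\
 g^t&=-0.0299G_\pi+1.346H_\pi+0.0589G_K+0.0565w .
\end{aligned}
\label{eq:inv1}
\end{equation}
By Eq.~\eqref{eq:master},
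\begin{equation}
\begin{aligned}
 |g^s|&\le0.187+0.028|w|,\\
 |g^v|&\le0.0215+0.025|w|,\\
 |g^t|&\le0.143+0.057|w| .
\end{aligned}
\label{eq:lin1}
\end{equation}
With the Belle limit $|w|\le0.8$, this becomes
\begin{equation}
 |g^s|\le0.21,\quad |g^v|\le0.042,\quad |g^t|\le0.19 .
\label{eq:res1}
\end{equation}
The first two improve on Eq.~\eqref{eq:old} by factors of 6.5 and 25.
Section~\ref{sec:Born} shows that they are within about 10\% of the best
limits obtainable from these inputs.

The meson-induced data also give finite limits on their own. Inserting
Eq.~\eqref{eq:inv1} in the row for $H_K$ yields
\begin{equation}
 -0.0979w=H_K+0.013G_K+0.017G_\pi+0.780H_\pi .
\end{equation}
Hence $|w|\le3.42$, or $\Gamma_\Theta\le12$ MeV. Equation~\eqref{eq:lin1}
then gives $|g^s|\le0.29$, $|g^v|\le0.11$, and $|g^t|\le0.34$.

\subsection{Limits for the $J^P=3/2^-$ case}

Here the three rows determine all three constants:
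\begin{equation}
\begin{aligned}
 g^s&=0.445G_\pi+1.188H_\pi+0.741G_K,\\
 g^v&=1.060G_\pi-2.029H_\pi+1.254G_K,\\
 w&=-15.56G_\pi+22.10H_\pi-7.65G_K .
\end{aligned}
\label{eq:inv3}
\end{equation}
With no input on the width, Eq.~\eqref{eq:master} gives
\begin{equation}
 |g^s|\le0.074,\quad |g^v|\le0.13,\quad
 \Gamma_\Theta\le1.2\ \text{MeV}.
\label{eq:res3}
\end{equation}
The upper ends of Eq.~\eqref{eq:old} are lowered by factors of 20 and 5.8.

A limit on $g^v$ survives in a much larger class of amplitudes. Add to
Eq.~\eqref{eq:T3} any term
\begin{equation}
 \bar u'^\mu(k_\pi+k_K)_\mu\,Y(s,t)\,u ,
\label{eq:Y}
\end{equation}
where $Y$ is an arbitrary Dirac matrix. This covers a scalar term of any
shape, as well as the two other $K^*N\Theta$ couplings that exist for
spin 3/2.

Quantize the $\Theta^+$ spin along the proton momentum
$\tilde{\bm p}=\tilde{\bm k}'-\tilde{\bm k}$. The states with projection
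$\pm3/2$ have transverse polarization vectors, so the term \eqref{eq:Y}
cannot produce them. Both mesons have the same transverse momentum,
$k_\perp=\tilde k_1\tilde k'/|\tilde{\bm p}|$. By Eq.~\eqref{eq:UV}, these
two states contribute
$\frac12k_\perp^2(|2g^vD+w\beta_3d|^2+|w\beta_3e|^2)$ to the spin average.
E559 therefore requires
\begin{equation}
 \tfrac34\av{k_\perp^2\,|2g^vD+w\beta_3d|^2}\le R_K^2 .
\end{equation}
Within its acceptance, $D\ge1.037$, $0<d\le0.183$, and
$|\tilde{\bm p}|^2\le0.215$ GeV$^2$. The last bound gives
$\av{k_\perp^2}\ge0.0457$ GeV$^2$. Consequently
\begin{equation}
 |g^v|\le0.159+0.073|w|\qquad\text{for every }Y .
\label{eq:anyY}
\end{equation}

\section{Soft-pion relation}\label{sec:soft}

\subsection{Ratio of the scalar and vector couplings}

Adler's theorem~\cite{Adler} applies for massless $u$ and $d$ quarks. It
states that an amplitude with one pion equals the sum of the graphs in
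which the pion attaches to an external line by a gradient coupling, plus a
remainder that vanishes as $k_\pi\to0$. We treat the $\Theta^+$ as stable,
which is appropriate at first order in its couplings.

In our reactions, isospin forbids the attachment to the $\Theta^+$, and
parity forbids the attachment to the kaon. The attachment to the proton is
the Born term \eqref{eq:Born}. The two-meson terms must therefore cancel
among themselves at $k_\pi=0$.

At this point $k_K=p'-p$ and $t=m_K^2$, and
\begin{equation}
 \bar u'\slashed k_Ku=M_-\bar u'u,\qquad
 (p+p')\cdot k_K=M_+M_- .
\end{equation}
The $g^t$ and $g^\chi$ terms of Eq.~\eqref{eq:T1} vanish separately. What
is left is proportional to $g^s-g^vD(m_K^2)M_-/2f$. In Eq.~\eqref{eq:T3},
what is left is proportional to
$[g^s+g^vD(m_K^2)]\,\bar u'^\mu k_{K\mu}u$. This spinor product is nonzero,
since $|\tilde{\bm k}_K|=q$. We conclude that
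\begin{equation}
\begin{aligned}
 1/2^+&:& g^s&=\frac{M_\Theta-M}{2f}\,
 \frac{m_*^2}{m_*^2-m_K^2}\,g^v=4.65\,g^v,\\
 3/2^-&:& g^s&=-\frac{m_*^2}{m_*^2-m_K^2}\,g^v=-1.437\,g^v .
\end{aligned}
\label{eq:Adler}
\end{equation}
The common form factor drops out. In using Eq.~\eqref{eq:Adler} at the
physical pion mass, we neglect corrections that vanish with $m_\pi$.

If the kaon were also massless, its soft limit would give a second relation
of the opposite sign, and both couplings would vanish. This agrees with the
known absence of a Weinberg--Tomozawa term for
$N\to\Theta^+$~\cite{cloud,HHO}.

The ratios adopted in Ref.~\cite{HH} are $-5.9$ for $1/2^+$ and $+0.5$ for
$3/2^-$. Equation~\eqref{eq:Adler} reverses both signs. By
Table~\ref{tbl:coef}, the scalar and vector terms then add in $\piK$ and
partly cancel in $\Kpi$. Keeping only these two terms, with $F=F_0$, and
integrating over all angles, we find
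\begin{equation}
 \frac{\sigma(\Kpi)_{1.2\ \rm GeV}}{\sigma(\piK)_{1.92\ \rm GeV}}\simeq
 \begin{cases}0.20&(1/2^+),\\ 1.1&(3/2^-).\end{cases}
\end{equation}
The maximal values obtained in Ref.~\cite{HH} were about 470 and 28.

\subsection{Limits with the soft-pion relation}

For $1/2^+$, we insert Eq.~\eqref{eq:Adler} in the two E19 rows and
eliminate $g^t$:
\begin{equation}
 12.84\,g^v=G_\pi+0.404H_\pi+0.1824w .
\end{equation}
With $|w|\le0.8$, this gives
\begin{equation}
 |g^s|\le0.090,\qquad |g^v|\le0.020 .
\end{equation}
For $3/2^-$, the two E19 rows give
\begin{equation}
\begin{aligned}
 g^v&=0.089G_\pi-1.177H_\pi,\\
 w&=-9.65G_\pi+16.90H_\pi ,
\end{aligned}
\end{equation}
so that
\begin{equation}
 |g^s|\le0.039,\quad |g^v|\le0.027,\quad
 \Gamma_\Theta\le0.20\ \text{MeV}.
\label{eq:res3A}
\end{equation}

\subsection{General first-order vertex for $1/2^+$}\label{sec:general}

Chiral symmetry also permits a scalar term that vanishes by itself at the
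soft point, namely the $g^\chi$ term. With it, our vertex is complete at
first order in $k_\pi$.

To see this, note that a regular amplitude has the form
$\bar u'(A'+B'\slashed k_\pi)u$, with $A'=0$ at $k_\pi=0$. Its linear part
is a combination of $\slashed k_\pi$, $(p'-p)\cdot k_\pi$, and
$(p'+p)\cdot k_\pi$. The $g^\chi$ term supplies the second structure. The
pair $(g^s,g^v)$ obeying Eq.~\eqref{eq:Adler} adds the first, and $g^t$
adds the third.

We impose Eq.~\eqref{eq:Adler}, leave $g^\chi$ free, and invert the first
three rows of Table~\ref{tbl:coef}:
\begin{equation}
\begin{aligned}
 g^v&=0.0414G_\pi+0.0201H_\pi-0.1179G_K+0.0357w,\\
 g^\chi&=0.0300G_\pi+0.0093H_\pi+0.0968G_K-0.0176w,\\
 g^t&=-0.0108G_\pi+1.352H_\pi+0.1207G_K+0.0453w .
\end{aligned}
\end{equation}
For $|w|\le0.8$, it follows that
\begin{equation}
\begin{aligned}
 |g^s|&\le0.30,& |g^v|&\le0.064,\\
 |g^t|&\le0.20,& |g^\chi|&\le0.043 .
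\end{aligned}
\end{equation}
The last limit is five times below the value $g^\chi=0.218$ fitted to the
$N(1710)$ decay in Ref.~\cite{cloud}. The pions in the experiments are not
soft, so the continuation of these structures by Eq.~\eqref{eq:T1} remains
part of the model.

\section{Consequences for the reactions and the mixing scheme}
\label{sec:reaction}

\subsection{Interference with the Born term}\label{sec:Born}

Table~\ref{tbl:points} lists four sets of real $1/2^+$ couplings that
satisfy all the limits \eqref{eq:data}. The first two also obey
Eq.~\eqref{eq:Belle}. They reach $|g^s|=0.19$ and $|g^v|=0.038$, which
proves that the corresponding limits in Eq.~\eqref{eq:res1} are nearly
optimal.

\begin{table}[tbp]
\caption{Allowed $1/2^+$ couplings with $g^t=g^\chi=0$ and $F=F_0$. The
last three columns give $\bar\sigma$ in $\mu$b/sr, from
Eqs.~\eqref{eq:sigma} and \eqref{eq:sq1}.}
\label{tbl:points}
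\begin{ruledtabular}
\begin{tabular}{rrrccc}
$w$ & $g^s$ & $g^v$ & $\pi^-$, 1.92 & $\pi^-$, 2.01 & $K^+$, 1.2\\
\hline
$-0.8$ & 0.19 & $-0.028$ & 0.26 & 0.23 & 3.0\\
0.8 & $-0.10$ & 0.038 & 0.22 & 0.25 & 2.9\\
2 & $-0.07$ & 0.047 & 0.19 & 0.22 & 0.9\\
1 & 0.0586 & 0.0126 & 0.07 & 0.08 & 2.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The third set has $\Gamma_\Theta=4$ MeV, more than ten times the E19 limit
of 0.36 MeV. The fourth has $\Gamma_\Theta=1$ MeV and obeys the soft-pion
relation. Belle excludes both widths, but the meson-induced searches do
not.

The reason is visible in Table~\ref{tbl:coef}. The vector and Born
contributions to $G$ both change sign between the two reactions. A single
coupling $g^v\simeq0.02w$ therefore removes most of the non-flip Born
amplitude in both. The two null results thus do not by themselves justify
the neglect of interference. Reference~\cite{HHO} also appeals to
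photoproduction and $pp$ data, which we have not analyzed.

The same effect bears on future searches. Scaled to the width of 0.34 MeV
reported by DIANA~\cite{DIANA}, the third set gives
$\bar\sigma=0.019\ \mu$b/sr at 2.01 GeV. This lies below the limit of
0.029 $\mu$b/sr projected for that momentum in Ref.~\cite{Xu}.

\subsection{Mixing scheme and self-energy}

For $3/2^-$, the $N(1520)$--$N(1700)$ mixing of Ref.~\cite{HH} requires
$|g^v|>0.25$, given the branching ratios used there. This contradicts
Eq.~\eqref{eq:res3} for every $g^s$, every width, and all phases.
Equation~\eqref{eq:anyY} extends the contradiction to arbitrary terms
\eqref{eq:Y}, as long as $\Gamma_\Theta\le1.5$ MeV. The disagreement found
by E559~\cite{E559} therefore cannot be removed by interference among
these terms.

For $1/2^+$, let $\Gamma_1$ and $\Gamma_2$ be the scalar $\pi\pi N$ widths
of $N(1440)$ and $N(1710)$ in MeV. Reference~\cite{HH} finds couplings of
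4.28 at $\Gamma_1=26.25$ and 1.84 at $\Gamma_2=25$, and a mixing angle of
$29^\circ$. Hence $|g^s|\ge|0.405\sqrt{\Gamma_1}-0.322\sqrt{\Gamma_2}|$,
and Eq.~\eqref{eq:res1} demands
\begin{equation}
 \big|\sqrt{\Gamma_2}-1.258\sqrt{\Gamma_1}\big|\le0.66 .
\end{equation}
The central values violate this condition, although part of the range
quoted in Ref.~\cite{HH} satisfies it.

The self-energy is quadratic in each coupling. At a cutoff of 750 MeV, the
values of Ref.~\cite{HH} correspond to
$|\re\Sigma|\simeq24|g^s|^2+250|g^v|^2$ MeV for $1/2^+$ and
$100|g^s|^2+500|g^v|^2$ MeV for $3/2^-$. Equations~\eqref{eq:res1} and
\eqref{eq:res3} limit these contributions to about 1.5 and 9 MeV. The
parameter sets of Ref.~\cite{HH} gave 23 to 100 MeV.

\subsection{Dependence on the form factor}

If one assumes only $|F|\ge\lambda F_0$ in a reaction, its $R$ is replaced
by $R/\lambda$ and the rest of the derivation is unchanged. For a common
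$\lambda$, the exclusion of $|g^v|>0.25$ by Eq.~\eqref{eq:inv3} persists
down to $\lambda=0.52$.

The covariant form factor of Ref.~\cite{HHO} is
$F=[1+(r^2-M^2)^2/\Lambda_c^4]^{-2}$ with $\Lambda_c=1.8$ GeV. It
multiplies $R_\pi$ by 1.40 and $R_K$ by 0.50. The limits \eqref{eq:res1}
become 0.17, 0.037, and 0.24, and the coupling limits \eqref{eq:res3}
become 0.063 and 0.12. The two standard choices thus give similar results.
The width limit in Eq.~\eqref{eq:res3A} is more sensitive and becomes
0.38 MeV.

\section{Summary}\label{sec:summary}

We have bounded the two-meson couplings of the $\Theta^+$ without assuming
anything about their interference with each other or with the Born term.
Table~\ref{tbl:summary} collects the limits. They lower the ranges of
Ref.~\cite{HH} by factors of about 6 to 25, and they exclude its $3/2^-$
range entirely. The soft-pion theorem fixes the relative sign that was left
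open there. It tightens the limits further if no derivative scalar term is
added.

\begin{table*}[tbp]
\caption{Upper limits for $|F|\ge F_0$. A dash marks a coupling that is
absent from the amplitude.}
\label{tbl:summary}
\begin{ruledtabular}
\begin{tabular}{llccccc}
$J^P$ & Input & $|g^s|$ & $|g^v|$ & $|g^t|$ & $|g^\chi|$
& $\Gamma_\Theta$ [MeV]\\
\hline
$1/2^+$ & Ref.~\cite{HH} & 1.37 & 1.05 & --- & --- & \\
 & E19, E559 & 0.29 & 0.11 & 0.34 & --- & 12\\
 & E19, E559, Belle & 0.21 & 0.042 & 0.19 & --- & input\\
 & E19, E559, Belle, soft pion & 0.090 & 0.020 & 0.19 & --- & input\\
 & E19, E559, Belle, soft pion & 0.30 & 0.064 & 0.20 & 0.043 & input\\
\hline
$3/2^-$ & Ref.~\cite{HH} & 1.51 & 0.76 & --- & --- & \\
 & E19, E559 & 0.074 & 0.13 & --- & --- & 1.2\\
 & E19, soft pion & 0.039 & 0.027 & --- & --- & 0.20\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The numerical limits are not model independent. They refer to the
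amplitudes \eqref{eq:T1} and \eqref{eq:T3} at $M_\Theta=1540$ MeV, with a
common form factor and no explicit nucleon resonances. Like the
experiments, we identify the missing-mass peak with the two-body cross
section and ignore interference with the continuum, which is discussed in
Ref.~\cite{beams}. Each input is a separate 90\% C.L. limit, and we assign
no joint confidence level.

For $1/2^+$ we do not obtain a better limit on the width. We find instead
that the E19 value depends on neglecting two-meson couplings of a size that
the data allow. Formation experiments are free of this ambiguity, and a
better formation limit would improve the coupling limits directly through
Eq.~\eqref{eq:lin1}.

\end{document}
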